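# Dynamics of Learning with Restricted Training Sets: Exact Results on All Time-Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study on-line learning in perceptrons with $N$ inputs and a training set of $p=\alpha N$ recycled examples. Exact macroscopic laws for this problem have been established for a bounded number of passes through the data. For AdaTron learning and related error-correcting rules we prove that the $N\to\infty$ law holds uniformly on the whole time axis, including $t=\infty$. This is true for every $\alpha$, and for all learning rates below a threshold which is strictly larger than 2. The weights converge exponentially, at a rate independent of $N$. The final field distribution has no $\delta$-peak on the decision boundary, and the training error tends to zero even for learning rates $\eta\le1$. We also show that dynamical replica theory is not exact for on-line Hebbian learning, which answers a question left open by Coolen and Saad.

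PACS: 87.10.+e, 02.50.-r, 05.20.-y

## 1 Introduction

In [1,2] Coolen and Saad analysed a student perceptron $\boldsymbol J$ which learns from a teacher $\boldsymbol B$ on $p=\alpha N$ random questions $\boldsymbol\xi$. The learning rule is a function $\mathcal G[x,y]$ of the fields $x=\boldsymbol J\cdot\boldsymbol\xi$ and $y=\boldsymbol B\cdot\boldsymbol\xi$. Because the questions return, the fields become non-Gaussian and the training error separates from the generalisation error. Dynamical replica theory gave a closed diffusion equation for the joint field distribution. In [2] this equation was shown to be exact for batch Hebbian learning, while its exactness for on-line Hebbian learning was left undecided. For error-correcting rules it was compared with simulations. Heimel and Coolen [3] later derived exact two-time equations with generating functionals. Fan and Wang [4] recently proved equations of this type, for twice differentiable rules, on every bounded time interval.

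These theories take $N\to\infty$ at fixed time, so they do not determine where a large network ends up. The stationary analysis of [3] needs weight decay and does not cover AdaTron learning, and [4] leaves the long-time behaviour open. There is no obvious restoring force to appeal to: an error-correcting rule has a whole cone of fixed points, and the one reached depends on the history.

In this paper we follow AdaTron-type learning to its end. We prove that

1. the weights converge exponentially in the number of passes, at a rate independent of $N$;
2. the macroscopic law is valid uniformly for $0\le t\le\infty$, so that the limits $N\to\infty$ and $t\to\infty$ commute and the final generalisation error is self-averaging;
3. no finite fraction of the examples ends on the decision boundary, and the training error also converges uniformly in time, to a curve which decays to zero.

The results hold for every $\alpha>0$ and include all learning rates $0<\eta\le2$. The third covers the regime $\eta\le1$, where [2] reported an ever narrower ridge along $x=0$ and which it excluded from its numerical solutions. There a correction never carries its own example across the boundary.

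We first put the finite-time theory into an operator form suited to long times. We use it to settle the Hebbian question, then turn to the error-correcting rules, and close with a discussion of related work and of what remains open.

## 2 The Theory and its Properties

### 2.1 Definitions

The components $\xi_i^\mu$ are independent, with a fixed sub-Gaussian distribution of mean zero and variance one ($\pm1$ in [2]). The vectors $\boldsymbol B$ and $\boldsymbol J(0)$ are deterministic, with components of size at most $N^{-1/2}$ times a power of $\log N$, and
$$\boldsymbol B^2=1,\qquad \boldsymbol B\cdot\boldsymbol J(0)=R_0,\qquad \boldsymbol J(0)^2=Q_0>R_0^2 .$$
Each example has an independent Poisson clock $n_\mu(\tau)$ of unit rate. When it rings,
$$\boldsymbol J\to\boldsymbol J+\frac{\eta}{N}\,\boldsymbol\xi^\mu\,\mathcal G[x_\mu,y_\mu].$$
Thus $\tau$ counts passes, and the time of [2] is $t=\alpha\tau$. We assume that $\mathcal G$ is Lipschitz in $x$ and depends on $y$ only through $s={\rm sgn}(y)$, with ${\rm sgn}(0)=1$.

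The observables are $Q=\boldsymbol J^2$, $R=\boldsymbol B\cdot\boldsymbol J$ and the empirical distribution $P$ of the pairs $(x_\mu,y_\mu)$. The training error $E_{\rm t}$ is the weight of $\{xy<0\}$, and as in [2] we put $E_{\rm g}=\pi^{-1}\arccos[R/\sqrt Q]$. A superscript $N$ marks the finite system where necessary. "With high probability" means with probability tending to one as $N\to\infty$.

Let $X$ be the matrix with rows $\boldsymbol\xi^\mu/\sqrt N$. With high probability its operator norm is below a constant $C_0$ [8]. On $\mathbb R^p$ we write $\langle f,f'\rangle=p^{-1}\sum_\mu f_\mu f'_\mu$ and $\|f\|^2=\langle f,f\rangle$, and we reserve $|\cdot|$ for the Euclidean norm. If $\lambda_\mu$ is the accumulated correction due to example $\mu$, then $\boldsymbol J=\boldsymbol J(0)+N^{-1/2}X^{\sf T}\lambda$, and
$$x(\tau)=x(0)+K\lambda(\tau),\qquad \lambda(\tau)=\eta\int_0^\tau\mathcal G[x(\tau'-),y]\,dn(\tau'),\tag{1}$$
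$$R=R_0+\alpha\langle y,\lambda\rangle,\qquad Q=Q_0+\alpha\langle x(0)+x,\lambda\rangle,\tag{2}$$
with $K=XX^{\sf T}$.

### 2.2 The Macroscopic Law

For $N\to\infty$ equations (1,2) keep their form. Vectors become random variables describing one example, $\langle f,f'\rangle$ becomes $\mathbb E[ff']$, and $K$ becomes an operator which we now construct. Representing a random matrix by a Gaussian isometry and an adjoint is an idea from the work on tensor programs [6].

Start with a unit-rate Poisson process $n$ and an independent centred Gaussian pair $(y,x(0))$, with $\mathbb Ey^2=1$, $\mathbb E\,yx(0)=R_0$ and $\mathbb Ex(0)^2=Q_0$. These generate a $\sigma$-field $\mathcal A_0$. Given $\mathcal A_k$, choose an orthonormal basis of $L^2(\mathcal A_k)\ominus L^2(\mathcal A_{k-1})$, where $L^2(\mathcal A_{-1})=\{0\}$. For each basis vector adjoin a new independent standard Gaussian variable, and call it the image of that vector under $T$. The enlarged $\sigma$-field is $\mathcal A_{k+1}$.

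On $L^2=L^2(\bigvee_k\mathcal A_k)$ this defines an isometry $T$. The space
$$\mathcal H={\rm span}\{y,x(0)\}\oplus TL^2$$
consists of jointly Gaussian variables and is independent of $n$. With $\Pi$ the orthogonal projection onto $\mathcal H$, we put
$$K=1+\sqrt\alpha\,(T+T^*)+\alpha\Pi .\tag{3}$$

Let $\mathcal F_\tau$ be the smallest $\sigma$-field which contains $y$, $x(0)$ and the clock up to time $\tau$, and for which $TL^2(\mathcal F_\tau)\subset L^2(\mathcal F_\tau)$. It is generated by the clock up to $\tau$ and by $\mathcal H_\tau={\rm span}\{y,x(0)\}\oplus TL^2(\mathcal F_\tau)$. The conditional expectation $\mathbb E_\tau=\mathbb E[\,\cdot\,|\mathcal F_\tau]$ therefore acts on $\mathcal H$ as the projection onto $\mathcal H_\tau$. Since $T$ is an isometry, $\mathbb E_\tau$ commutes with $T$, and hence with $T^*$, $\Pi$ and $K$.

We call $f$ *fresh* at time $\tau$ if $\mathbb E_\tau f=0$. In that case $Tf$ and $\Pi f=TT^*f$ are centred Gaussian variables, independent of $(\mathcal F_\tau,n)$.

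The macroscopic law is (1,2) with the operator (3). In the integral, $x(\tau'-)$ denotes a predictable version of $x$. Splitting $dn$ into $d\tau'$ and a martingale gives, for predictable $\phi$,
$$\Big\|\int_\tau^{\tau+\delta}\!\phi\,dn\Big\|^2\le2(1+\delta)\int_\tau^{\tau+\delta}\!\|\phi\|^2\,d\tau'.\tag{4}$$
As $K$ is bounded and preserves adaptedness, Picard iteration yields a unique adapted $L^2$-continuous solution. It is useful to separate its Gaussian part $g\in\mathcal H$:
$$g=x(0)+(\sqrt\alpha\,T+\alpha\Pi)\lambda,\qquad x=g+\alpha^{-1/2}T^*g .\tag{5}$$
Equation (2) then reads $Q=\|g\|^2$ and $R=\langle y,g\rangle$.

### 2.3 Derivation for Finite Times

**Result 1.** *For any $\eta>0$, the joint empirical distribution of $y$ and of $(x,\lambda)$ at finitely many times converges in probability to that of the macroscopic law, in the Wasserstein distance $W_2$. The convergence of $P$, $Q$ and $R$ is uniform on bounded time intervals.*

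For smooth rules a statement of this kind is proved in [4], following the discretisation method of [5]. We need the operator form, and rules with a kink, so we give the derivation.

*Discretisation.* Take a grid $0=\tau_0<\tau_1<\dots$ of mesh $\delta\le1$ on a bounded interval. Let $\chi_k$ indicate that the clock rings in $(\tau_k,\tau_{k+1}]$, and put
$$\Delta_k=\eta\chi_k\,\mathcal G[x_k,y],\qquad x_{k+1}=x_k+K\Delta_k,\qquad x_0=x(0).\tag{6}$$
Define $\lambda^\delta(\tau)$ by adding $\Delta_k$ at the first ring in its interval. By (4) and Gronwall's inequality, $\|x_k\|\le C$ and $\|\Delta_k\|^2\le C\delta$. The probability of an earlier ring in the current interval is at most $\delta$. Hence the integrands of $\lambda$ and $\lambda^\delta$ differ in mean square by at most $C(\|\lambda-\lambda^\delta\|^2+\delta)$, and Gronwall's inequality gives $\|\lambda-\lambda^\delta\|^2\le C\delta$.

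The same argument applies at finite $N$ when $\|X\|\le C_0$, with squared norms averaged over the clocks. Doob's inequality then allows the supremum over time inside this average. Between grid points $\lambda^\delta$ moves by at most $\|\Delta_k\|$. It thus suffices to prove convergence for (6) on a fixed grid.

*Smooth rules.* Suppose first that $\mathcal G$ is replaced by a smooth compactly supported function of $(x,y)$. With $b=\sqrt N\boldsymbol B$ and $w_k=\sqrt N\boldsymbol J_k$, the finite system (6) is
$$y=Xb,\qquad x_k=Xw_k,\qquad w_{k+1}=w_k+X^{\sf T}\Delta_k .$$
We use the averaged state evolution theorem of Han [7, Section 3]. It applies to a fixed number of multiplications by $X$ and $X^{\sf T}$, alternating with row-dependent Lipschitz maps, for sub-Gaussian entries and initial data as in section 2.1. For our iteration it states that empirical averages of pseudo-Lipschitz functions converge in probability to expectations under the recursion
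$$x_k=g_k+\sum_{j<k}r_{kj}\Delta_j,\qquad w_{k+1}=w_k+\zeta_k+\alpha b\,\mathbb E\frac{\partial\Delta_k}{\partial y}+\alpha\sum_{j\le k}w_j\,\mathbb E\frac{\partial\Delta_k}{\partial g_j}.\tag{7}$$
Here $(y,g_0,g_1,\dots)$ is centred Gaussian, independent of the $\chi_k$, with the same second moments as $(b,w_0,w_1,\dots)$. The $\zeta_j$ are centred Gaussian, independent of $(b,w_0)$, with $\mathbb E\zeta_j\zeta_k=\alpha\,\mathbb E\Delta_j\Delta_k$. Finally $r_{kj}$ is the coefficient of $\zeta_j$ in $w_k$. We apply the theorem conditionally on the clocks. The frequencies of the patterns $(\chi_0,\chi_1,\dots)$ converge to their product law, and (7) depends continuously on them.

The operator version of (6) obeys the same recursion, by induction on $k$. Indeed $g_{k+1}=g_k+\sqrt\alpha\,T\Delta_k+\alpha\Pi\Delta_k$, and Gaussian integration by parts gives
$$\Pi\Delta_k=y\,\mathbb E\frac{\partial\Delta_k}{\partial y}+\sum_{j\le k}g_j\,\mathbb E\frac{\partial\Delta_k}{\partial g_j}.$$
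The variables $\sqrt\alpha\,T\Delta_j$ have the covariances of the $\zeta_j$ and are orthogonal to $y$ and $x(0)$. So $(y,g_k)$ satisfies the linear recursion for $(b,w_k)$, and $g_k-\sqrt\alpha\sum_jr_{kj}T\Delta_j$ lies in ${\rm span}\{y,x(0)\}$. Applying $T^*$ and using (5) gives the first equation of (7).

*Removal of the smoothing.* Take smooth compactly supported $\mathcal G'$, bounded by $C(1+|x|)$, which tend to $\mathcal G$ locally uniformly on $\{y\ne0\}$. In both systems, with primes marking the smoothed scheme,
$$\|\Delta_k-\Delta_k'\|\le C\|x_k-x_k'\|+\eta\,\|(\mathcal G-\mathcal G')[x_k',y]\| .$$
For $N\to\infty$ the last term converges to its macroscopic value, since $(\mathcal G-\mathcal G')^2$ has quadratic growth and is continuous off the null set $\{y=0\}$. That value tends to zero as $\mathcal G'\to\mathcal G$, by induction on $k$ and uniform integrability. Together with (2), this proves Result 1.

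### 2.4 A Property of the Macroscopic Law

Fix $\tau<\tau'$, and let $\mathcal N$ be the event that the clock does not ring in $(\tau,\tau']$. Then there is an $\mathcal F_\tau$-measurable variable $m$ such that
$$x(\tau')=m+g^\circ\quad\text{on }\mathcal N,\qquad g^\circ=(1-\mathbb E_\tau)\,g(\tau').\tag{8}$$
The variable $g^\circ$ is Gaussian and independent of $(\mathcal F_\tau,n)$.

To see this, use a smoothed scheme whose grid contains $\tau$ and $\tau'$. By (7), $x-g$ is a deterministic combination of the $\Delta_j$. Those before $\tau$ are $\mathcal F_\tau$-measurable, and the others vanish on $\mathcal N$. The property of agreeing on $\mathcal N$ with an $\mathcal F_\tau$-measurable variable survives $L^2$ limits, because $\mathcal N$ has positive probability and is independent of $\mathcal F_\tau$.

## 3 Benchmark Test: Hebbian Learning

For $\mathcal G=s$ we have $\lambda=\eta sn$, $T^*\lambda=0$ and $\Pi\lambda=\eta\tau\sqrt{2/\pi}\,y$. Given $y$, the field $x$ is therefore the sum of $Ry$, of $\eta s$ times a Poisson variable of mean $t/\alpha$, and of an independent centred Gaussian variable of variance
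$$\Sigma=Q_0-R_0^2+\eta^2t+\eta^2t^2/\alpha .$$
Here $R=R_0+\eta t\sqrt{2/\pi}$. This is the solution of Rae, Sollich and Coolen [9]. Its conditional density $P=P[x|y]$ obeys
$$\partial_tP=\frac1\alpha\big\{P[x-\eta s|y]-P\big\}-\eta y\sqrt{\tfrac2\pi}\,\partial_xP+\frac{\eta^2}2\partial_x^2P+\frac{\eta^2t}\alpha\,\partial_x^2P .\tag{9}$$

The replica equation of [2, Section 3.2] is (9) with the last term replaced by $-(\eta^2t/\alpha)\,\partial_x(P\Phi)$. The function $\Phi$ is built from a normalised measure $M[x|y]$ and a number $q\in[R^2/Q,1)$:
$$P[x|y]=\int\!Dz\,\frac{M[x|y]e^{Bxz}}{Z(z)},\qquad P\Phi=\frac1{Q(1-q)}\int\!Dz\,\big(x-\bar x(z)\big)\frac{M[x|y]e^{Bxz}}{Z(z)} .$$
Here $Dz$ is the standard Gaussian measure and $B=\sqrt{qQ-R^2}/[Q(1-q)]$. The quantities $Z(z)$ and $\bar x(z)$ are the normalisation and the mean of the measure $M[x|y]e^{Bxz}$. A preliminary report [10] described its on-line Hebbian distribution as approximate, but [2] left open whether the full replica equations admit the exact solution.

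**Result 2.** *For all $\alpha,\eta,t>0$ and all $y$, the exact Hebbian distribution violates the replica equation, whatever the choice of $q$ and $M$.*

We first show that $\Phi$ is always non-decreasing in $x$. For $B=0$ it is linear with positive slope. For $B>0$ we use $\partial_z(e^{Bxz}/Z)=B(x-\bar x)e^{Bxz}/Z$ and integrate by parts, which is allowed since $1/Z$ grows at most exponentially:
$$\Phi=\frac1{BQ(1-q)}\,\frac{\int Dz\,z\,e^{Bxz}/Z(z)}{\int Dz\,e^{Bxz}/Z(z)} .$$
The $x$-derivative of the ratio is $B$ times a variance. The formula also shows that $P\Phi$ is integrable. Agreement with (9) requires $P\Phi+\partial_xP$ to be constant in $x$, and hence zero. Then $-\partial_x\log P=\Phi$, so $P$ would be log-concave.

The exact distribution is not log-concave. By symmetry take $s=1$, and shift $x$ by $Ry$, so that $P(x)\propto\sum_k(\tau^k/k!)\,e^{-(x-k\eta)^2/2\Sigma}$. For an integer $\ell$ put $L=\log(\ell/\tau)$ and $x_\ell=\ell\eta+\Sigma L/\eta$. As a function of $u$,
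$$e^{Lu/\eta}P(x_\ell+u)\ \propto\ \sum_{j\ge-\ell}\frac{\ell^j\,\ell!}{(\ell+j)!}\,e^{-(u-j\eta)^2/2\Sigma}.$$
The coefficients are at most one and tend to one as $\ell\to\infty$. Log-concavity would therefore pass to $\sum_{j\in\mathbb Z}e^{-(u-j\eta)^2/2\Sigma}$. This function is positive and periodic, and it is not constant because none of its Fourier coefficients vanish. So it is not log-concave, which proves Result 2.

## 4 Error-Correcting Rules: Exactness on All Time-Scales

From now on we assume $R_0\ge0$ and consider the rules
$$\mathcal G[x,y]=s\,f(v),\qquad v=\max(0,-sx),\qquad av\le f(v)\le v,\tag{10}$$
with $f$ Lipschitz and $a>0$. AdaTron learning is $f(v)=v$.

Let $A$ be the matrix with rows $\boldsymbol a_\mu=s_\mu\boldsymbol\xi^\mu/\sqrt N$. Let $\sigma_*\le1$ be the supremum of all $\sigma$ for which, with high probability,
$$|A^{\sf T}\Lambda|\ge\sigma|\Lambda|\quad\text{for every }\Lambda\text{ with non-negative entries},\tag{11}$$
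and put $\eta_*=2/(1-\sigma_*^2)$.

**Result 3.** *For every $\alpha>0$ one has $\eta_*>2$. Let $0<\eta<\eta_*$. There are constants $C,\gamma>0$, independent of $N$, such that for a set of training sets of high probability the weights converge and*
$$\mathbb E_{\rm clocks}|\boldsymbol J(\tau)-\boldsymbol J(\infty)|^2\le Ce^{-\gamma\tau}.$$
*The macroscopic solution also converges, with $\|\lambda(\tau)-\lambda(\infty)\|^2\le Ce^{-\gamma\tau}$. As $N\to\infty$, in probability,*
$$\sup_{0\le\tau\le\infty}\Big\{W_2(P^N,P)+|Q^N-Q|+|R^N-R|+|E_{\rm g}^N-E_{\rm g}|\Big\}\to0 .\tag{12}$$

### 4.1 Geometry of the Training Set

We first show that $\sigma_*>0$, although for $\alpha>1$ the matrix $A^{\sf T}$ has a large kernel. By the restricted isometry property [8, Theorem 5.65] there is $\vartheta>0$ such that, with high probability, $|A^{\sf T}\Lambda|\ge|\Lambda|/2$ for all $\Lambda$ with at most $2\vartheta p$ non-zero entries. The signs $s_\mu$ do not affect this property. The $y_\mu$ are independent and asymptotically Gaussian. So there is $\kappa>0$ such that, with high probability, at most $\vartheta p$ examples have $|y_\mu|\le\kappa$.

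Given $\Lambda\ge0$, write $\Lambda=\Lambda'+\Lambda''$. The part $\Lambda'$ keeps the entries with $|y_\mu|\le\kappa$ and the $k=\lfloor\vartheta p\rfloor$ largest of the others. Projection onto the teacher gives
$$|A^{\sf T}\Lambda|\ \ge\ \frac1{\sqrt N}\sum_\mu\Lambda_\mu|y_\mu|\ \ge\ \frac\kappa{\sqrt N}\sum_{|y_\mu|>\kappa}\Lambda_\mu\ \ge\ \kappa\sqrt{k/N}\,|\Lambda''| .$$
The last step holds because every entry of $\Lambda''$ is at most $1/k$ times the preceding sum. In addition $|\Lambda'|/2\le|A^{\sf T}\Lambda|+C_0|\Lambda''|$. Together these give (11) with some $\sigma>0$, so $\eta_*>2$.

For $\alpha<1$ the Bai–Yin theorem [13] gives the explicit bounds $\sigma_*\ge1-\sqrt\alpha$ and $\eta_*\ge2/(2\sqrt\alpha-\alpha)$.

### 4.2 A Bound on All Future Corrections

Write $w=\sqrt N\boldsymbol J$, so that $s_\mu x_\mu=\boldsymbol a_\mu\cdot w$. Consider the non-zero updates in an interval $(\tau,\tau']$. The $j$-th has the form $w_{j+1}=w_j+k_j\boldsymbol a_{\mu_j}$ with $k_j>0$, and by (10)
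$$\boldsymbol a_{\mu_j}\cdot w_j\le-k_j/\eta .$$
Let $\Lambda_\mu=s_\mu[\lambda_\mu(\tau')-\lambda_\mu(\tau)]$ be the sum of the $k_j$ belonging to example $\mu$, and let $d=\max_\mu|\boldsymbol a_\mu|^2$. Expanding the squared displacement step by step,
$$|A^{\sf T}\Lambda|^2=\sum_j\Big[2k_j\,\boldsymbol a_{\mu_j}\!\cdot\big(w_j-w(\tau)\big)+k_j^2|\boldsymbol a_{\mu_j}|^2\Big]\le2\,\Lambda\cdot v(\tau)+\Big(d-\frac2\eta\Big)\sum_jk_j^2 .$$
Since the $k_j$ are positive,
$$\sum_jk_j^2\le|\Lambda|^2.\tag{13}$$
Also $d\to1$ in probability. As $\eta<\eta_*$, we can fix $\omega$ with $0<\omega<\sigma_*^2-\max(0,1-2/\eta)$. Then (11) gives $\omega|\Lambda|^2\le2|\Lambda|\,|v(\tau)|$. With high probability, therefore,
$$\|\lambda(\tau')-\lambda(\tau)\|\le\frac2\omega\,\|v(\tau)\|\qquad\text{for all }\tau\le\tau',\tag{14}$$
whatever the order in which the examples are presented.

By Result 1, (14) also holds for the macroscopic solution. In both systems $s\lambda$ is non-decreasing. So $\lambda(\infty)$ exists, and (14) extends to $\tau'=\infty$.

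### 4.3 Exponential Convergence and Interchange of Limits

The next argument applies to both systems. At finite $N$ we average squared norms over the clocks. Put $U(\tau)=\int_\tau^\infty\|v\|^2d\tau'$. Each clock has unit rate, so (10), (13) and (14) give
$$\eta^2a^2\,U(\tau)\le\|\lambda(\infty)-\lambda(\tau)\|^2\le\frac4{\omega^2}\|v(\tau)\|^2=-\frac4{\omega^2}\,U'(\tau).$$
Hence $U(\tau)\le Ce^{-\gamma\tau}$ with $\gamma=(\eta a\omega/2)^2$. The quantity $\|\lambda(\infty)-\lambda(\tau)\|^2$ is non-increasing, so for $\tau\ge1$ it is at most $4U(\tau-1)/\omega^2$. This proves both exponential bounds of Result 3. It also shows that $v(\infty)=0$.

To prove (12), choose $\tau_1$ so large that the macroscopic $\|v(\tau_1)\|$ is as small as we wish. Result 1 controls the interval $[0,\tau_1]$, and shows that $\|v(\tau_1)\|$ is also small in the finite system. By (14), neither system moves by more than a constant times this amount during $[\tau_1,\infty]$. Equations (1,2) then give (12) for $P$, $Q$ and $R$.

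Finally, the macroscopic $R=R_0+\alpha\,\mathbb E|y\lambda|$ is non-decreasing. It is positive for $\tau>0$, because $Q_0>R_0^2$ implies $\|v(0)\|>0$. Since $Q\ge R^2$ and $Q_0>0$, the continuous function $Q$ is bounded away from zero on $[0,\infty]$. So $E_{\rm g}$ converges uniformly as well.

## 5 Error-Correcting Rules: The Final Field Distribution

Result 3 does not yet control the training error. A finite fraction of the fields could approach zero from the wrong side, and would then count as errors for ever. We now exclude this.

**Result 4.** *Under the conditions of Result 3, the macroscopic solution has $\mathbb P[x(\tau)=0]=0$ for all $0\le\tau\le\infty$. Almost surely $x(\infty)y>0$, and the example is corrected only finitely often. Moreover $E_{\rm t}(\tau)\to0$ as $\tau\to\infty$, and in probability*
$$\sup_{0\le\tau\le\infty}|E^N_{\rm t}(\tau)-E_{\rm t}(\tau)|\to0 .$$

The argument has three parts. At most $N+o(N)$ examples can end on the boundary. This forces their total future corrections to be nearly predictable at late times. But the noise of on-line learning keeps producing corrections which exceed the prediction. Throughout, constants do not depend on $\tau$.

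### 5.1 Fluctuations at a Given Time

Put $\epsilon_\tau=\|v(\tau)\|$. By (4), for $\tau'\in[\tau,\tau+\delta]$ the distance $\|x(\tau')-x(\tau)\|$ is at most $C\sqrt\delta$ times the supremum of $\epsilon$ over this interval. For a sufficiently small fixed $\delta$ it follows that
$$\|x(\tau')-x(\tau)\|\le\tfrac12\epsilon_\tau,\qquad \tfrac12\epsilon_\tau\le\epsilon_{\tau'}\le\tfrac32\epsilon_\tau .\tag{15}$$
In particular $\epsilon_\tau>0$ at all finite times.

Split $\lambda(\tau')-\lambda(\tau)$ into its martingale part $Y$ and its drift. By (15), $\|Y\|\ge\frac12\eta a\sqrt{\tau'-\tau}\,\epsilon_\tau$, while the drift has norm at most $\frac32\eta(\tau'-\tau)\epsilon_\tau$. The variable $Y$ is fresh. It also has mean zero given $\mathcal H$, so $\Pi Y=0$. By (5), the variable $g^\circ$ in (8) is thus $\sqrt\alpha\,TY$ plus a term of norm $O((\tau'-\tau)\epsilon_\tau)$. After reducing $\delta$ we obtain
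$$\|g^\circ\|\ge c\sqrt{\tau'-\tau}\;\epsilon_\tau\qquad(\tau<\tau'\le\tau+\delta).\tag{16}$$
Now (8) gives $\mathbb P[x(\tau')=0]\le1-e^{-(\tau'-\tau)}$. Letting $\tau\uparrow\tau'$ excludes an atom at any finite positive time, and $x(0)$ is Gaussian.

Next, an example with $x(\infty)\ne0$ is corrected only finitely often. Since $v(\infty)=0$, it has $sx(\infty)>0$. By Result 3 and the Borel–Cantelli lemma, $x(k)\to x(\infty)$ almost surely along the integers. The expected number of rings in $(k,k+1]$ at which the field differs from $x(k)$ by more than $1/k$ is at most $Ck^2e^{-\gamma k}$, which is summable. So all sufficiently late rings find the example correctly classified.

### 5.2 The Number of Examples on the Boundary

Let $\mathcal E=\{x(\infty)=0\}$ and $\rho=\mathbb P[\mathcal E]$. We claim that
$$\alpha\rho\le1.\tag{17}$$
Only $\alpha>1$ needs an argument. The macroscopic law does not depend on the input distribution, so we may compare it with a finite system with Gaussian inputs.

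Fix $1<\alpha'<\alpha$ and put $k=\lceil\alpha'N\rceil$. For a set $S$ of $k$ rows and a fixed unit vector $w$, bounding the Gaussian density by its maximum gives $\mathbb P[|X_Sw|\le r]\le(2r)^k$. Take a union bound over $S$ and over an $r$-net of the sphere. On $\{\|X\|\le C_0\}$, the probability that $|X_Sw|\le r$ for some $S$ and some unit $w$ is at most
$$2^p\,(3/r)^N\,[2(1+C_0)r]^k,$$
which tends to zero for small fixed $r$.

Thus, with high probability, fewer than $k$ examples have $x_\mu^2<r^2QN/k$. Result 1 gives $\mathbb P[x(\tau)^2<r^2Q(\tau)/3\alpha']\le\alpha'/\alpha$ for all finite $\tau$. We let $\tau\to\infty$, using $Q(\infty)>0$, and then $\alpha'\downarrow1$. This gives (17).

### 5.3 A $\delta$-Peak Would Make Corrections Predictable

Suppose that $\rho>0$. Let $\mathcal E_\tau=\{\mathbb P[\mathcal E|\mathcal F_\tau]>\frac12\}$, with indicator $D$ and probability $\rho_\tau$. By martingale convergence, the symmetric difference of $\mathcal E_\tau$ and $\mathcal E$ has vanishing probability as $\tau\to\infty$. Hence $\beta=\sqrt{\alpha\rho_\tau}$ tends to a limit $\beta_\infty\in(0,1]$. The rescaled future correction
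$$u=\frac{\lambda(\infty)-\lambda(\tau)}{\epsilon_\tau}$$
satisfies
$$\|u\|\le2/\omega,\qquad su\ge0,\qquad Ku=\frac{x(\infty)-x(\tau)}{\epsilon_\tau}.$$

Call a $\tau$-dependent variable *negligible* if it is bounded in $L^2$ and tends to zero in $L^1$. By Hölder's inequality, its inner product with any variable bounded in $L^4$ tends to zero. Two variables are negligible.

- The first is $(1-D)u$. By section 5.1, it vanishes outside an event whose probability tends to zero.
- The second is $e=D(1-\mathbb E_\tau)Ku=D[x(\infty)-\mathbb E_\tau x(\infty)]/\epsilon_\tau$. The variable $se$ has mean zero, and it is non-positive on $\mathcal E$ because $sx(\infty)\ge0$. So $\mathbb E|e|\le2\|e\|\,\mathbb P[\mathcal E_\tau\setminus\mathcal E]^{1/2}\to0$.

Let $\mathcal M$ be the space of fresh variables which vanish outside $\mathcal E_\tau$. We now show that
$$\phi_0\in\mathcal M,\quad\Pi\phi_0=0,\quad\mathbb E\phi_0^4\le C\qquad\Longrightarrow\qquad\langle\phi_0,u\rangle\to0.\tag{18}$$

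For fresh $\phi$, the independence of $T\phi$ from $\mathcal F_\tau$ gives $T^*DT\phi=\rho_\tau\phi$ and $\Pi DT\phi=\rho_\tau T\phi$. Define $\phi_{k+1}=DT\phi_k/\sqrt{\rho_\tau}\in\mathcal M$. Then $\langle\phi_{j+1},\phi_{k+1}\rangle=\langle\phi_j,\phi_k\rangle$, and $\langle\phi_0,\phi_k\rangle=0$ for $k\ge1$. So the $\phi_k$ are orthogonal and have equal norms. They are bounded in $L^4$, since each $T\phi_k$ is Gaussian. From (3),
$$K\phi_0=\phi_0+\beta\phi_1+(1-D)z_0,$$
$$K\phi_k=\beta\phi_{k-1}+(1+\beta^2)\phi_k+\beta\phi_{k+1}+(1-D)z_k\qquad(k\ge1),$$
where the $z_k$ are centred Gaussian variables of bounded variance.

We take inner products with $u$ and write $c_k=\langle\phi_k,u\rangle$. On the left, $\langle K\phi_k,u\rangle=\langle\phi_k,e\rangle\to0$. On the right, $\langle z_k,(1-D)u\rangle\to0$. In terms of $d_k=c_k+\beta c_{k+1}$ we obtain $d_0\to0$ and $d_k+\beta d_{k-1}\to0$. Hence $d_k\to0$ for every fixed $k$.

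If $c_0\to c$ along a subsequence, it follows that $c_k\to(-1/\beta_\infty)^kc$ for all $k$. Bessel's inequality bounds $\sum_kc_k^2$ uniformly in $\tau$. Since $\beta_\infty\le1$, this forces $c=0$, which proves (18).

The map $\phi\mapsto D\Pi\phi/\rho_\tau$ is the orthogonal projection of $\mathcal M$ onto $\{Dz:z\in\mathcal H\text{ fresh}\}$. Put
$$u^\circ=D(1-\mathbb E_\tau)u,\qquad z=\Pi u^\circ/\rho_\tau,\qquad\psi=u^\circ-Dz .$$
We apply (18) to $\phi_0=\phi-D\Pi\phi/\rho_\tau$, with $\phi=D(1-\mathbb E_\tau)\,{\rm sgn}(\psi)$. This $\phi_0$ meets the three conditions, and $\langle\phi_0,u\rangle=\langle\phi,\psi\rangle=\mathbb E|\psi|$. Therefore
$$u=\mathbb E_\tau u+z+\psi\quad\text{on }\mathcal E_\tau,\qquad\mathbb E|\psi|\to0,\tag{19}$$
where $z$ is centred Gaussian and independent of $\mathcal F_\tau$.

Both $\mathbb E_\tau u$ and $Ku$ are bounded in $L^2$, and $x(\tau)/\epsilon_\tau=-Ku$ on $\mathcal E$. So there is a constant $L$ for which the event
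$$\mathcal B_\tau=\mathcal E_\tau\cap\{|\mathbb E_\tau u|\le L\}\cap\{|x(\tau)|\le L\epsilon_\tau\}\ \in\ \mathcal F_\tau$$
has probability at least $\rho/2$ for all large $\tau$.

We must have $\|z\|\to0$. Otherwise, along a subsequence, $\mathcal B_\tau\cap\{sz<-L-1\}$ would have probability bounded away from zero. On that event $su\ge0$ forces $|\psi|>1$, contrary to (19). We conclude that
$$\mathbb P\big[\mathcal B_\tau\cap\{|u|>L+1\}\big]\to0.\tag{20}$$

### 5.4 Absence of the $\delta$-Peak, and the Training Error

Take $\tau'\in[\tau+\delta/2,\tau+\delta]$ and use (8). By independence and (15),
$$e^{-\delta}\|m-x(\tau)\|^2\le\|x(\tau')-x(\tau)\|^2\le\epsilon_\tau^2/4 .$$
Hence there is a constant $L'$ such that $\mathcal B_\tau\cap\{|m|\le L'\epsilon_\tau\}$ has probability at least $\rho/4$ for large $\tau$. By (16), the independent Gaussian variable $g^\circ/\epsilon_\tau$ has variance bounded away from zero. Consequently
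$$\mathbb P\big[\mathcal B_\tau\cap\mathcal N\cap\{\eta a\,v(\tau')>(L+1)\epsilon_\tau\}\big]\ge c'>0,$$
uniformly in $\tau'$ and in large $\tau$.

We integrate this over $\tau'$ against the unit rate of the clock. With probability at least $c'\delta/2$, the event $\mathcal B_\tau$ occurs and the first ring after $\tau$ produces a correction larger than $(L+1)\epsilon_\tau$. All corrections of one example have the same sign, so in that case $|u|>L+1$. This contradicts (20), and therefore $\rho=0$.

By section 5.1 we now have $sx(\infty)>0$ almost surely, with only finitely many corrections. The macroscopic distributions $P$, for $0\le\tau\le\infty$, form a continuous curve and thus a compact set in $W_2$. None of them gives weight to $\{xy=0\}$, so $E_{\rm t}$ is a continuous functional at each of them. Hence $E_{\rm t}(\tau)\to E_{\rm t}(\infty)=0$, and (12) implies the uniform convergence of $E_{\rm t}^N$. This proves Result 4.

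## 6 Discussion

Our aim was to extend the exact theory of learning with restricted training sets from transients to the complete learning process. For the rules (10), one macroscopic equation gives the field distribution and both errors at all times. Its solution at time $\tau$ determines the final $Q$, $R$ and $P$ up to an exponentially small error. The AdaTron learning rates $\eta=\frac12,1,\frac32,2$ considered in [2] are covered for every $\alpha$. The ridge observed there may be narrow, but it does not collapse onto the boundary: for every $\varepsilon>0$ there is $\kappa>0$ such that, with high probability, fewer than $\varepsilon p$ examples finish with $|x_\mu|<\kappa$. For on-line Hebbian learning we found that the replica closure fails for a structural reason. It forces $\Phi$ to be monotone, whereas exactness requires the non-monotone function $-\partial_x\log P$.

Result 1 is a reformulation and modest extension of [3,4,5], and serves here as a tool. Results 2–4 are, to our knowledge, new. Long-time limits of mean-field dynamics have been obtained under other hypotheses for full-batch gradient descent [14,15], where there is no sampling noise.

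On-line AdaTron learning is the relaxation method of Agmon, Motzkin and Schoenberg [11], in random order. Leventhal and Lewis [12] proved a linear rate for random projections in terms of a Hoffman constant. The usual argument gains a factor $\eta(2-\eta)$ at each step, and so gives no rate for $\eta\ge2$. The bound (14) uses instead that all corrections of an example have one sign, and it reaches beyond $\eta=2$.

Numerical studies of gradient descent in perceptrons find a finite fraction of examples on the boundary [16], and find that stochastic gradient noise lowers this fraction [17]. Result 4 shows that, in the present model, single-example updates reduce it to zero however small the learning rate.

Several questions remain open. We have no rate in $N$ for (12) and no closed formula for the final generalisation error, and we do not claim that $\eta_*$ is the true stability threshold. Batch learning is not treated. Nor is the discontinuous Perceptron rule: its corrections do not shrink with the violation, so the argument for (14) leaves an extra term of order $\eta$. Whether the two limits commute for that rule will need a different argument.
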